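\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\htop{\mathsf{h_{top}}}
\def\hbor{\mathsf{h_{bor}}}

\begin{document}

\title[A short proof of universality]{A short proof of universality for systems with the weak specification property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Burguet's theorem that a system with the almost weak specification property contains, up to a null set, every aperiodic Borel system of smaller entropy. Markers and coding are needed at one scale only. We also recover the full support version and the topological version for subshifts.
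\end{abstract}

\maketitle

\section{Introduction}

A topological system\footnote{That is, a homeomorphism $S$ of a compact metric space $(Y,d)$. The entropy may be infinite. Subshifts have finite alphabets, and measures are Borel probability measures.} $(Y,S)$ is \textbf{measure theoretically universal} if every invertible aperiodic ergodic transformation of entropy less than $\htop(S)$ is isomorphic to $(Y,S,\mu)$ for some invariant measure $\mu$. Full shifts have this property by W.~Krieger's generator theorem \cite{K70}, and so do hyperbolic automorphisms of the two-torus, by D.~Lind and J.-P.~Thouvenot \cite{LT}. A.~Quas and T.~Soo \cite{QS} derived it from almost weak specification, asymptotic $h$-expansiveness and the small boundary property. They conjectured that the first of these hypotheses suffices.

There are two stronger notions. We call $(Y,S)$ \textbf{topologically universal} if every subshift without periodic points and with entropy less than $\htop(S)$ is conjugate to a subsystem of $(Y,S)$. Krieger \cite{K82} proved this for mixing subshifts of finite type.

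The second notion concerns Borel systems, that is, automorphisms $T$ of a standard Borel space $X$. We write $\hbor(T)$ for the supremum of the entropies of the invariant measures. A Borel set is \textbf{full} if every invariant measure gives it mass one. An \textbf{almost Borel embedding} of $(X,T)$ in $(Y,S)$ is a Borel injection $\phi$ from a full invariant set to $Y$ which is equivariant: $\phi\circ T=S\circ\phi$. We call $(Y,S)$ \textbf{almost Borel universal} if such an embedding exists whenever $T$ has no periodic points and $\hbor(T)<\htop(S)$. M.~Hochman \cite{Hoc} proved this for mixing subshifts of finite type.

The system $(Y,S)$ has the \textbf{almost weak specification property} if for every $\epsilon>0$ there is a nondecreasing function $L_\epsilon:\mathbb N\to\mathbb N^*$ with $L_\epsilon(n)/n\to0$ such that the following holds. Given points $y_1,\dots,y_k$ and integers $a_1\le b_1<\dots<a_k\le b_k$ with $a_j-b_{j-1}\ge L_\epsilon(b_j-a_j)$ for $j\geq2$, some $y\in Y$ satisfies $d(S^iy,S^iy_j)\le\epsilon$ for all $j$ and all $a_j\le i\le b_j$.\footnote{Requiring $a_j<b_j$ defines the same class: lengthen every piece by one step and replace $L_\epsilon(n)$ with $L_\epsilon(n+1)+1$.} If every $L_\epsilon$ can be taken constant, this is the \textbf{weak specification property}.

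We give new proofs of the following theorems of D.~Burguet \cite{Bur}. The second is our main concern.

\begin{theo}\label{top}
Subshifts with the weak specification property are topologically universal.
\end{theo}

\begin{theo}\label{main}
Topological systems with the almost weak specification property are almost Borel universal.
\end{theo}

The embedding in Theorem \ref{main} can be chosen so that all image measures have full support (Theorem \ref{full}). By the Jewett--Krieger theorem \cite{K72}, an invertible aperiodic ergodic transformation of finite entropy is isomorphic to a uniquely ergodic subshift without periodic points. As noted in \cite{Bur}, the conjecture of Quas and Soo follows.

\begin{cor}
Almost weak specification implies measure theoretical universality, with measures of full support.
\end{cor}

We know of two earlier proofs of Theorem \ref{main}. Burguet reduces to a symbolic source by Hochman's theorem. He then builds an inverse limit of subshifts of finite type, with a new marker and a new compression step at every level. N.~Chandgotia and T.~Meyerovitch \cite{CM} deduce the theorem from a general criterion for $\mathbb Z^d$-actions, which they prove by repeatedly improving an approximate embedding. For measure theoretical universality of subshifts over amenable groups, see \cite{DWWZ}.

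Here is the idea of our proof. One cuts the source sequence into blocks and represents the blocks by pieces of orbit in $Y$. To shadow these pieces \emph{equivariantly}, one applies specification at finer and finer scales, as in \cite{Bur,CM}. This opens longer and longer gaps, whose content is lost. In the earlier proofs, markers and coding at every scale are used to obtain injectivity.

We fix the gaps of all scales before doing any coding. Their only effect is then to erase a known small proportion of the blocks (Lemma \ref{shadow}). The surviving blocks transmit the source sequence, together with the positions of the surviving blocks, and they get ahead of time before each gap (Lemma \ref{buffer}). A reader who starts when nothing has been sent in advance learns of each gap before reaching it, and never looks inside. Most blocks are such starting places, so two points with the same image have one in common. Thus the gaps need no markers and nothing is ever recoded.

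For a symbolic source, the argument uses only the Borel--Cantelli lemma and the maximal and pointwise ergodic theorems. As in \cite{Bur}, Hochman's theorem serves to make the source symbolic.

Section 2 constructs the blocks and the pieces of orbit, and proves Theorem \ref{top}. Section 3 proves Theorem \ref{main} and does not depend on Subsection \ref{subsh}. Section 4 deals with full support.

\section{Synchronizing sets and topological embeddings}

From now on $(Y,S)$ has the almost weak specification property. We let $(\Sigma,T)$ be a subshift and $X$ the set of its nonperiodic points. The letter $\mu$ denotes an arbitrary invariant measure on $X$. Intervals of times are intervals of integers.

\subsection{Cutting orbits into blocks}
A Borel set $U\subset X$ is an \textbf{$N$-base} if, along every orbit, the visit times to $U$ are unbounded in both directions and consecutive ones differ by $N-1$ or $N$. Then $1/N\le\mu(U)\le1/(N-1)$. The next lemma is a standard combination of Krieger's markers \cite{K82} and Alpern's towers (see \cite{GW}).

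\begin{lemma}\label{tower}
An $N$-base exists for every $N\ge2$. If $X=\Sigma$, it can be taken clopen.
\end{lemma}

\begin{proof}
Let $K=N^2$ and write $A^*=\bigcup_{|i|<K}T^iA$. Cover $X$ by cylinders $A_1,A_2,\dots$ of $X$ with $A_j\cap T^iA_j=\emptyset$ for $0<i<K$. Put $V_0=\emptyset$, $V_j=V_{j-1}\cup(A_j\setminus V_{j-1}^*)$ and $V=\bigcup_jV_j$. Visits to $V$ are at least $K$ apart and $V^*=X$, so the return times to $V$ lie in $[K,2K)$. For each integer in this range, fix a way of writing it as a sum of terms equal to $N-1$ or $N$. Subdividing the intervals between visits accordingly gives $U$. If $X=\Sigma$, finitely many cylinders suffice and all these sets are clopen.
\end{proof}

\subsection{Construction of synchronizing sets}
An \textbf{$(n,g)$-pattern} is a partial function $P$ from $\mathbb Z$ to $Y$ whose domain is a union of intervals, each with at most $n$ elements and at distance at least $g$ from the others, such that $P(i+1)=SP(i)$ within each interval. A point $y$ \textbf{$\epsilon$-shadows} $P$ if $d(S^iy,P(i))\le\epsilon$ on the domain of $P$. We use almost weak specification only in the following form:
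\begin{equation}\label{sp}
\text{every $(n,L_\epsilon(n))$-pattern with finite domain is $\epsilon$-shadowed by some point.}
\end{equation}

Let $B(y,n,\epsilon)=\{z:\ d(S^iz,S^iy)\le\epsilon\text{ for }0\le i<n\}$. We call $E\subset Y$ \textbf{$(n,\epsilon)$-synchronizing} if, for all $y,y'\in E$, $z\in Y$ and $|i-i'|\le2n/3$,
\[
\big[S^iz\in B(y,n,\epsilon)\text{ and }S^{i'}z\in B(y',n,\epsilon)\big]\ \Longrightarrow\ \big[i=i'\text{ and }y=y'\big].
\]
The marker constructions of \cite{Bur,CM} start from a return time formula for entropy. We instead prescribe a few values so that every shift produces a conflict, as in V.~Levenshtein's construction of comma-free codes \cite{Lev}.

\begin{lemma}\label{sync}
Let $0<\alpha<\htop(S)$. There is $\epsilon>0$ such that, for all large $n$, there is a finite $(n,\epsilon)$-synchronizing set $E$ with $\sharp E\ge e^{\alpha n}$.
\end{lemma}

\begin{proof}
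\emph{Constants.} Fix $p\ne q$ in $Y$. By \eqref{sp}, for every large $t$ there is a point $z_t$ with $d(z_t,S^tz_t)\ge d(p,q)/3$. For the finitely many other $t\ge1$ there is $z_t\neq S^tz_t$, because the entropy is positive. So for all small $\epsilon$,
\[
d(p,q)>4\epsilon\qquad\text{and}\qquad d(z_t,S^tz_t)>4\epsilon\quad\text{for all }t\ge1.
\]
Fix $\alpha<\beta<\htop(S)$. If $\epsilon$ is small enough, then for arbitrarily large $m$ there is a finite set $F$ with $\sharp F\ge e^{\beta m}$ such that the orbits of any two of its points are more than $4\epsilon$ apart at some time in $[0,m)$. Put
\[
g=L_\epsilon(m),\qquad r=m+2g,\qquad R=r(r+1),
\]
and fix such an $m$ so large that $g\le m$ and $\sharp F>e^{\alpha r}$. Choose intervals $[s_t,s_t+t]\subset\mathbb N$, for $1\le t<R$, at mutual distance at least $g$. Choose an integer $a$ such that they all lie in $[0,a-R-g]$. None of these choices depends on $n$. So for large $n$ the integer $J=\lfloor(n-a)/r\rfloor$ satisfies $Jr>2n/3$ and $(\sharp F)^J\ge e^{\alpha n}$.

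\emph{Patterns.} For $\omega=(\omega_0,\dots,\omega_{J-1})\in F^J$, define $P_\omega$ by placing:
\begin{itemize}
\item $z_t,Sz_t,\dots,S^tz_t$ on $[s_t,s_t+t]$, for $1\le t<m$;
\item $q$ at time $s_t$ and $p$ at time $s_t+t$, for $m\le t<R$;
\item $q$ at time $a-j(r+1)$, for $1\le j\le r$;
\item $p$ at time $a+jr$, for $0\le j<J$;
\item $\omega_j,S\omega_j,\dots,S^{m-1}\omega_j$ starting at time $a+jr+g$, for $0\le j<J$.
\end{itemize}
This is an $(m,g)$-pattern with domain in $[0,n)$. Let $y_\omega$ be a point that $\epsilon$-shadows it.

\emph{Conflicts.} Let $0\le t\le2n/3$, and suppose that $t>0$ or $\omega\ne\omega'$. We claim that
\begin{equation}\label{conflict}
d\big(P_\omega(i+t),P_{\omega'}(i)\big)>4\epsilon\quad\text{for some }i.
\end{equation}
For $t=0$ this holds by the choice of $F$. For $1\le t<R$ take $i=s_t$. For $t\ge R$ take $i=a-j(r+1)$, where $1\le j\le r$ and $j\equiv t\pmod r$. Then $P_{\omega'}(i)=q$. Moreover $i+t-a$ is a multiple of $r$ in $[0,Jr)$, so $P_\omega(i+t)=p$. This proves the claim.

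If $z\in B(y_\omega,n,\epsilon)$ and $S^tz\in B(y_{\omega'},n,\epsilon)$, then both points in \eqref{conflict} are within $2\epsilon$ of $S^{i+t}z$, which is impossible. Hence the points $y_\omega$ are distinct and form an $(n,\epsilon)$-synchronizing set.
\end{proof}

\subsection{Embedding in a subshift}\label{subsh}

\begin{proof}[Proof of Theorem \ref{top}]
Let $Y$ be a subshift with weak specification. There is $g$ such that any two words of $Y$ can be joined by a word of any prescribed length $\ge g$. We recall why $Y$ has a synchronizing word, a result of A.~Bertrand \cite{Ber}. Choose words $u,v$ of $Y$ for which the nonempty set
\[
C(u,v)=\{w:\ |w|=g\text{ and }uwv\text{ is a word of }Y\}
\]
has least cardinality, and let $s=uwv$ with $w\in C(u,v)$. If $u's$ and $sv'$ are words of $Y$, then the inclusion $C(u'u,vv')\subset C(u,v)$ is an equality. Hence $u'sv'$ is a word of $Y$.

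Suppose that $X=\Sigma$ and $\htop(\Sigma)<\alpha<\htop(S)$. Take $\epsilon$ and, for large $n$, the set $E$ from Lemma \ref{sync}. Choose $\kappa$ such that points of $Y$ which agree on $[-\kappa,\kappa]$ are $\epsilon$-close, and put $N=n+2\kappa+2g+|s|+1$. For $y\in E$ and $l\in\{N-1,N\}$, choose a word of length $l$ of the form
\[
v(y,l)=s\,w_1\,y_{[-\kappa,n+\kappa)}\,w_2,\qquad |w_1|=g,
\]
such that $v(y,l)s$ is a word of $Y$. By the property of $s$, every bi-infinite concatenation of these words belongs to $Y$.

For large $n$ we have $N\le4n/3$, and there is an injection $\iota$ from the words of $\Sigma$ of length $N-1$ or $N$ into $E$. Let $U$ be a clopen $N$-base. For consecutive visit times $i$ and $i+l$ of $x$ to $U$, put
\[
\phi(x)_{[i,i+l)}=v\big(\iota(x_{[i,i+l)}),l\big).
\]
The map $\phi:\Sigma\to Y$ is continuous and equivariant, and $z=S^{|s|+g+\kappa}\phi(x)$ satisfies $S^iz\in B(\iota(x_{[i,i+l)}),n,\epsilon)$. Suppose that $\phi(x)=\phi(x')$. Each visit time $i$ of $x$ is within $N/2\le 2n/3$ of a visit time $i'$ of $x'$. Since $E$ is synchronizing, $i=i'$ and the blocks of $x$ and $x'$ starting there coincide. Thus $x=x'$.
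\end{proof}

\begin{rem}
The proof also covers the coded almost weak specification property of \cite{Bur}. There each word $w$ has an extension of length $|w|+L(|w|)$, containing $w$ at a fixed position, and the extensions can be freely concatenated. As $L$ is nondecreasing and sublinear, $L(k)=L(k+1)$ for infinitely many $k$. So extensions can fill any long enough gap, which gives \eqref{sp}. Choose $n+2\kappa$ among these $k$, and let $v(y,N-1)$ and $v(y,N)$ be the extensions of $y_{[-\kappa,n+\kappa)}$ and $y_{[-\kappa,n+\kappa]}$.
\end{rem}

\section{Almost Borel embeddings from a code at one scale}

\subsection{Equivariant shadowing outside prescribed gaps}
The limit procedure below is that of \cite{Bur,CM}, without its markers and coding. What matters in the statement is that $D$ is chosen before $c$.

\begin{lemma}\label{shadow}
Let $\epsilon>0$, $0<\delta<1$, $n\ge1$ and $N=n+L_{\epsilon/2}(n)$, and let $U$ be an $N$-base. There is a Borel set $D\subset U$, with $\mu(U\setminus D)\le\delta$ for all $\mu$, that has the following property. For every Borel map $c:D\to Y$ with finite range, there are a full invariant set $X'$ and an equivariant Borel map $\phi:X'\to Y$ with
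\[
\phi(x)\in B(c(x),n,\epsilon)\qquad\text{for all }x\in D\cap X'.
\]
\end{lemma}

\begin{proof}
\emph{The gaps.} Put $\epsilon_k=2^{-k-1}\epsilon$ for $k\geq 0$. Choose integers $n=N_0<N_1<\cdots$ such that the numbers $g_k=L_{\epsilon_k}(N_k)$ satisfy
\[
\frac{2g_k+1}{N_k-1}\le\frac{2^{-k}\delta}{N_{k-1}}\qquad(k\ge1).
\]
For $k\ge1$ let $U_k$ be any $N_k$-base, and put $H_k=\bigcup_{|i|\le g_k}T^iU_k$. Then
\begin{equation}\label{gaps}
\sum_{j>k}\mu(H_j)\le\frac{\delta}{N_k}\qquad(k\ge0).
\end{equation}
Let $D$ be the set of $x\in U$ such that none of $x,Tx,\dots,T^{n-1}x$ lies in $\bigcup_{j\ge1}H_j$. By \eqref{gaps} with $k=0$, we have $\mu(U\setminus D)\le\delta$.

\emph{The approximations.} Let $c$ be given. Fix a sequence $(y_k)_{k\geq1}$ in $Y$ all of whose tails are dense; it will matter only in Section 4. We define partial Borel maps $\psi_k$ from $X$ to $Y$, with finite range, such that $i\mapsto\psi_k(T^ix)$ is an $(N_k,g_k)$-pattern for every $x$. Start with
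\[
\psi_0(T^ix)=S^ic(x)\qquad(x\in D,\ 0\le i<n).
\]
Suppose that $\psi_{k-1}$ is defined, and let $u\in U_k$ have return time $\tau$ to $U_k$. By \eqref{sp}, the restriction to $[0,\tau)$ of $i\mapsto\psi_{k-1}(T^iu)$ is $\epsilon_{k-1}$-shadowed by a point $z(u)$. Only finitely many such restrictions occur. We choose one point for each, so that $z$ is Borel with finite range. Put
\[
\psi_k(u)=y_k,\qquad \psi_k(T^iu)=S^iz(u)\quad\text{for }g_k<i<\tau-g_k,
\]
and leave $\psi_k$ undefined elsewhere. This gives $(N_k,g_k)$-patterns, as required. Moreover $\psi_k$ is defined everywhere outside $H_k$, and
\begin{itemize}
\item $\psi_k(Tx)=S\psi_k(x)$ if $x,Tx\notin H_k$;
\item $d(\psi_k(x),\psi_{k-1}(x))\le\epsilon_{k-1}$ if $x\notin H_k$ and $\psi_{k-1}(x)$ is defined.
\end{itemize}

\emph{The limit.} The invariant set $X'=X\setminus\bigcup_{i\in\mathbb Z}T^i(\limsup_kH_k)$ is full by \eqref{gaps} and the Borel--Cantelli lemma. By the two properties above, $(\psi_k)$ converges on $X'$ to an equivariant Borel map $\phi$, and
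\begin{equation}\label{close}
d(\phi(x),\psi_k(x))\le2^{-k}\epsilon\quad\text{if $x\in X'\setminus\bigcup_{j>k}H_j$ and $\psi_k(x)$ is defined.}
\end{equation}
For $x\in D\cap X'$, apply this with $k=0$ to $x,Tx,\dots,T^{n-1}x$.
\end{proof}

\subsection{Coding ahead of the gaps}
This subsection does not involve $Y$. Given $D\subset X$ and $x\in X$, let $\hat x_i$ be the letter $x_i$, \textbf{marked} if $T^ix\in D$ and unmarked otherwise. Let $W_N$ be the set of words of $\Sigma$ of length at most $N+1$, including the empty word, in which at most two letters have been marked. Writing $\mathcal L_{N+1}(\Sigma)$ for the set of words of $\Sigma$ of length $N+1$, we have
\begin{equation}\label{count}
\sharp W_N\le(N+2)^3\,\sharp\mathcal L_{N+1}(\Sigma).
\end{equation}

In the next lemma, $w(x)$ is the word sent at time $0$. The buffer $b(x)$ is the part of $\hat x_0\hat x_1\cdots$ that was sent before time $0$. Its length is given by R.~Loynes' formula for a stationary queue \cite{Loy}, with time reversed.

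\begin{lemma}\label{buffer}
Let $U$ be an $N$-base with $N\ge3$, and let $D\subset U$ be a Borel set with
\[
\mu(U\setminus D)\le\delta_N:=\frac1{3N(N+1)(2N+1)}\qquad\text{for all }\mu.
\]
Then there are a full invariant set $X''$ and finite words $b(x)$ and $w(x)\in W_N$, depending in a Borel way on $x\in X''$, such that:
\begin{enumerate}[(i)]
\item $b(x)\,w(x)=\hat x_0\,b(Tx)$, and $w(x)$ is empty if $x\notin D$;
\item $x\in D$ if and only if $b(x)$ is empty or begins with a marked letter;
\item for all $x,x'\in X''$ there are arbitrarily negative times $i,i'$ with $|i-i'|\le N/2$ such that $b(T^ix)$ and $b(T^{i'}x')$ are both empty.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in X$ put
\[
\ell(x)=\sup_{j\ge0}\Big(j-(N+1)\,\sharp\{0\le i<j:\ T^ix\in D\}\Big)\in\mathbb N\cup\{\infty\}.
\]
Separating $j=0$ from $j\ge1$ gives
\begin{equation}\label{rec}
\ell(x)=\max\big(0,\ \ell(Tx)+1-(N+1)1_D(x)\big).
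\end{equation}

We first show that $Z=\{x\in U:\ \ell(x)>0\}$ is small. If $x\in Z$, there is $j\ge1$ such that $x$ visits $D$ fewer than $j/(N+1)$ times during $[0,j)$. Since $x\in U$, it visits $U$ at least $j/N$ times during $[0,j)$. So its frequency of visits to $U\setminus D$ in this interval exceeds $1/(N(N+1))$. The maximal ergodic inequality gives $\mu(Z)\le N(N+1)\delta_N$. Hence $Z^+=\bigcup_{|i|\le N}T^iZ$ satisfies $\mu(Z^+)\le1/3$ for all $\mu$.

Let $X''$ be the set of points whose backward orbit visits $Z^+$ with upper density at most $1/3$. This invariant Borel set has measure one for every ergodic $\mu$ by the pointwise ergodic theorem, so it is full.

Let $x,x'\in X''$. As $1/3+1/3<1$, there are arbitrarily negative $k$ with $T^kx\notin Z^+$ and $T^kx'\notin Z^+$. Choose a visit time $i$ of $x$ to $U$ with $|i-k|\le N/2$, and then a visit time $i'$ of $x'$ to $U$ with $|i'-i|\le N/2$. Both are within $N$ of $k$, so
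\begin{equation}\label{zero}
\ell(T^ix)=\ell(T^{i'}x')=0.
\end{equation}
By \eqref{rec}, the set where $\ell$ is finite is invariant. Thus $\ell$ is finite on $X''$.

For $x\in X''$ define
\[
b(x)=\hat x_{[0,\,\ell(x))},\qquad w(x)=\hat x_{[\ell(x),\,\ell(Tx)+1)}.
\]
By \eqref{rec}, the length $\ell(Tx)+1-\ell(x)$ of $w(x)$ is $0$ if $x\notin D$, and lies in $[1,N+1]$ if $x\in D$. Marks are at least $N-1$ apart, so $w(x)\in W_N$. Both sides of the identity in (i) equal $\hat x_{[0,\ell(Tx)+1)}$. By \eqref{rec}, $\ell(x)=0$ forces $x\in D$; otherwise $b(x)$ begins with $\hat x_0$. This gives (ii). Finally, (iii) is \eqref{zero}.
\end{proof}

\subsection{Proof of almost Borel universality}

\begin{prop}\label{symb}
If $\htop(\Sigma)<\htop(S)$, then the set $X$ of nonperiodic points of $\Sigma$ almost Borel embeds in $(Y,S)$.
\end{prop}

\begin{proof}
Fix $\htop(\Sigma)<\alpha<\htop(S)$ and take $\epsilon$ from Lemma \ref{sync}. Put $N=n+L_{\epsilon/2}(n)$, so that $N/n\to1$. By \eqref{count} and Lemma \ref{sync}, we can fix $n$ such that $3\le N\le4n/3$ and there is an injection $\iota$ from $W_N$ into an $(n,\epsilon)$-synchronizing set $E$.

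Let $U$ be an $N$-base. Take $D$ from Lemma \ref{shadow} with $\delta=\delta_N$, and then $X''$, $b$ and $w$ from Lemma \ref{buffer}. Let $c=\iota\circ w$ on $D\cap X''$, and let $c$ be constant on the rest of $D$. Lemma \ref{shadow} gives an equivariant Borel map $\phi$ on the full invariant set $X'\cap X''$ such that
\begin{equation}\label{read}
S^j\phi(x)\in B\big(\iota(w(T^jx)),n,\epsilon\big)\qquad\text{whenever }T^jx\in D.
\end{equation}

Suppose that $\phi(x)=\phi(x')$, and take $i,i'$ as in (iii). By (ii), the points $T^ix$ and $T^{i'}x'$ lie in $D$. Since $|i-i'|\le2n/3$ and $E$ is synchronizing, \eqref{read} gives $i=i'$. So the equality
\[
b(T^jx)=b(T^jx')
\]
holds for $j=i$, both words being empty.

Assume that it holds for some $j$. By (ii), either both of $T^jx$ and $T^jx'$ lie in $D$, or neither does. In the first case $w(T^jx)=w(T^jx')$ by \eqref{read}, because $E$ is synchronizing and $\iota$ is injective. In the second case both words are empty. In either case (i) gives
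\[
\hat x_j\,b(T^{j+1}x)=\hat x'_j\,b(T^{j+1}x').
\]
Hence $x_j=x'_j$, and the buffers agree at time $j+1$. By induction, $x_j=x'_j$ for all $j\ge i$. Since $i$ is arbitrarily negative, $x=x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(X_0,T_0)$ be a Borel system without periodic points and with $\hbor(T_0)<\htop(S)$. We may assume that it has an invariant measure, since otherwise the empty set is full.

The entropies of mixing subshifts of finite type are dense in $\mathbb R^+$. Indeed, the graph made of $K$ loops of length $m$ and one loop of length $m+1$ at a common vertex defines such a subshift, with entropy between $\frac1m\log K$ and $\frac1m\log(K+1)$. So we can choose one, $\Sigma$, with $\hbor(T_0)<\htop(\Sigma)<\htop(S)$.

Hochman's theorem \cite[Theorem 1.5]{Hoc} states that a Borel system without periodic points almost Borel embeds in every mixing subshift of finite type of strictly larger entropy. Let $\theta$ be such an embedding of $X_0$ in $\Sigma$. Being injective and equivariant, it takes its values in $X$. It maps invariant measures to invariant measures, so preimages of full sets are full. With $\phi$ from Proposition \ref{symb}, the map $\phi\circ\theta$ is the required embedding.
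\end{proof}

\section{Embeddings with full support}

As in \cite{Bur}, full support comes from visits to a dense set placed in the gaps. These are the points $y_k$ in the proof of Lemma \ref{shadow}.

\begin{theo}\label{full}
Let $(Y,S)$ have the almost weak specification property. Every Borel system without periodic points and with entropy less than $\htop(S)$ has an almost Borel embedding in $(Y,S)$ which maps every invariant measure to a measure of full support.
\end{theo}

\begin{proof}
We use the embedding $\phi\circ\theta$ built above. It suffices to show that $\phi_*\mu$ has full support for every invariant measure $\mu$ on $X$. A nonempty open set $O\subset Y$ contains the closed ball of radius $2^{-k}\epsilon$ around $y_k$ for some $k\ge1$. Since $\psi_k=y_k$ on $U_k$, the estimates \eqref{close} and \eqref{gaps} give
\[
\mu(\phi^{-1}O)\ge\mu\Big(U_k\setminus\bigcup_{j>k}H_j\Big)\ge\frac{1-\delta}{N_k}>0.\qedhere
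\]
\end{proof}

\end{document}
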